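\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\dual}{^*}
\newcommand{\from}{\leftarrow}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Gensyz}{Gensyz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmgrass}{Theorem \ref{t-grass}}
\newtheorem*{thmall}{Theorem \ref{t-all}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
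\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Generic Syzygy Schemes by Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th generic syzygy scheme $\Gensyz_k(G)$ of a complex vector space $G$ is given by the equation $x\wedge y=0$, where $x\in G$ and $y\in\bigwedge^kG$. Von Bothmer proved that $\Gensyz_2(G)$ consists of a Grassmannian and a linear space, and that its ideal is reduced and saturated. We give a short proof that needs neither the equations of the Grassmannian nor representation theory. The argument does not depend on $k$, so it shows that all generic syzygy ideals are reduced and saturated. The pfaffian description of the ideal of the Grassmannian, an input to the earlier proofs, becomes a corollary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

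Let $f$ be a $p$-th linear syzygy of a variety $X\subset\PP^n$ whose ideal is generated by quadrics. The quadrics needed to write down $f$ define a scheme $\Syz(f)\supset X$, the syzygy scheme of Ehbauer \cite{Ehb}. The shape of its equations depends only on $p$ and on the rank of $f$, the number of independent linear forms that occur in $f$.

For $p=1$ this was found by Schreyer \cite{Sch}, and the resulting models were studied by Eusen and Schreyer \cite{ES}. In \cite{vB} von Bothmer constructed the models for all $p$. They are the generic syzygy schemes $\Gensyz_k(G)$, where $G$ is a vector space whose dimension is the rank $p+k+1$ of $f$. The purpose of this paper is to give a simpler proof of his main result \cite[Theorem 6.1]{vB}:

\begin{thmgrass}[von Bothmer]
For every finite dimensional vector space $G$ the second generic syzygy ideal is reduced and saturated, and
\[
 \Gensyz_2(G)=\GG(\CC\oplus G\dual,2)\cup\PP\bigl(\ext2G\dual\bigr)
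 \subset\PP\bigl(G\dual\oplus\ext2G\dual\bigr).
\]
Here $\GG(\CC\oplus G\dual,2)$ is the Pl\"ucker embedded Grassmannian of rank two quotients.
\end{thmgrass}

The proof in \cite{vB} starts from the theorem that the $4\times4$ pfaffians generate the prime ideal of the Grassmannian. It then intersects this ideal with that of the linear space, by decomposing spaces of quadrics and cubics into irreducible representations. Aprodu and Nagel \cite[proof of Theorem 3.4]{AN} start from the same theorem and leave the intersection to the reader. The decomposition is also a special case of a statement of Neuerburg and Teitler \cite[Theorem 6.1]{NT}, who use the straightening law for pfaffians of all sizes and the primeness of pfaffian ideals (but see Remark \ref{r-char}). In each case reducedness is inherited from a structure theorem about pfaffians.

We do not determine the ideal of the Grassmannian first, and we intersect no ideals. Instead we show directly that a polynomial $P(x,y)$ which vanishes whenever $x\wedge y=0$ is a combination of the coordinates of $x\wedge y$. For fixed $x$ this condition on $y$ is linear, so we may polarize $P$ in $y$. The resulting multilinear problem is solved by a tensor power of the Koszul complex. Besides linear algebra we use only the cohomology of line bundles on projective space. The value $k=2$ plays no role, and we obtain

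\begin{thmall}
For all $k$ the $k$-th generic syzygy ideal of $G$ is reduced and saturated, and
\[
 \Gensyz_k(G)=Y_k\cup\PP\bigl(\ext kG\dual\bigr),
\]
where $Y_k$ is the closure of $\{(x:y)\mid x\ne0,\ x\wedge y=0\}$.
\end{thmall}

To deduce Theorem \ref{t-grass} one only has to recognize the \emph{set} $Y_2$ as the Grassmannian. The cases $k=0$ and $k=1$, which have separate proofs in \cite{vB}, follow in the same way. We also recover the theorem on pfaffians quoted above (Corollary \ref{c-pfaff}).

The technique we apply is well known. The diagram chase of Lemma \ref{l-lift} is the one used by Gruson, Lazarsfeld and Peskine \cite{GLP}, and tensoring linear resolutions is the usual way to bound the regularity of a tensor product \cite[Section 1.8 and Appendix B]{Laz}. For modules such bounds were proved by Caviglia \cite{Cav} and by Eisenbud, Huneke and Ulrich \cite{EHU}, who use them to locate the torsion in symmetric algebras of ideals. Bruns, Conca and R\"omer \cite{BCR} apply bounds of this kind to Koszul cycles. The coordinate ring of $\Gensyz_k(G)$ is the symmetric algebra of a module of Koszul cycles, and such algebras were studied with Gr\"obner bases by Herzog, Tang and Zarzuela \cite{HTZ}. Our contribution is the observation that this technique settles von Bothmer's theorem in one step. We do not know a reference for Theorem \ref{t-all} for general $k$.

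Section \ref{s-syz} fixes the language of syzygies, and Section \ref{s-generic} treats the generic syzygy schemes for all $k$. Sections \ref{s-low} and \ref{s-grass} specialize to $k\le1$ and $k=2$. The complete proof of Theorem \ref{t-grass} consists of Lemma \ref{l-lift}, Theorem \ref{t-all} and the first proof in Section \ref{s-grass}. For completeness we also prove von Bothmer's application to rank $2$ bundles on curves (Theorem \ref{t-bundle}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear Syzygies and their Schemes}\label{s-syz}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over $\CC$ and follow the conventions of \cite{vB}. In particular $\PP(V)$ has $V$ as its space of linear forms, so its points are the lines in $V\dual$. Let $R$ be the coordinate ring of $\PP^n=\PP(V)$. The rest of this section is needed only for Proposition \ref{p-cone} and Theorem \ref{t-bundle}.

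\begin{defn}
Suppose that $J\subset R$ is generated by quadrics, and write $F_i\otimes R(-i-2)$, $i\ge0$, for the terms of the linear strand of its minimal free resolution. A {\sl $p$-th linear syzygy} is an element $f\in F_p$. For $p\ge1$ let $\xi\in F_{p-1}\otimes V$ be its image under the differential, and let $G\subset F_{p-1}$ be minimal with $\xi\in G\otimes V$. The {\sl rank} of $f$ is $\dim G$.
\end{defn}

Since $G$ is minimal, the coordinates of $\xi$ in a basis of $G$ are independent linear forms, and their Koszul complex is a resolution. Hence evaluation at $f$ lifts to a map from the dual of the upper row below to this resolution. Dualizing back gives a commutative diagram
\[
\begin{array}{ccccccc}
R&\from&F_0\otimes R(-2)&\from&\cdots&\from&F_p\otimes R(-p-2)\\[2pt]
\big\uparrow{\scriptstyle\alpha}&&\big\uparrow{\scriptstyle\beta}&&&&\big\uparrow{\scriptstyle f}\\[2pt]
\ext{p+1}G\otimes R(-1)&\from&\ext pG\otimes R(-2)&\from&\cdots&\from&R(-p-2)
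\end{array}
\]
whose lower differentials are $w\mapsto w\wedge\xi$. For degree reasons $\beta$ is unique.

\begin{defn}
The quadrics $\beta(\ext pG)\subset F_0=J_2$ generate the {\sl syzygy ideal} $I_f\subset J$. It defines the {\sl syzygy scheme} $\Syz(f)\subset\PP^n$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic Syzygy Ideals}\label{s-generic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $G$ is a vector space of dimension $g\ge1$, and $k\ge0$. We regard $S=\CC[G\dual\oplus\ext kG\dual]$ as the ring of polynomial functions of a pair $(x,y)\in G\oplus\ext kG$.

\begin{defn}
The {\sl $k$-th generic syzygy ideal} $I\subset S$ is generated by the coordinates of $x\wedge y$, that is, by the image of the transpose
\[
 \ext{k+1}G\dual\to G\dual\otimes\ext kG\dual\subset S
\]
of the wedge product. It defines the {\sl $k$-th generic syzygy scheme} $\Gensyz_k(G)$ in $\PP(G\dual\oplus\ext kG\dual)$.
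\end{defn}

Recall that on any projective space $H^i(\sO(d))=0$ for $i\ge1$ and $d\ge-i$ \cite[Theorem III.5.1]{Har}. This has the following standard consequence.

\begin{lem}\label{l-lift}
Let $a\ge1$, and let $\sM\from\sF_0\from\sF_1\from\cdots$ be an exact sequence of coherent sheaves on a projective space, where $\sF_i$ is a direct sum of copies of $\sO(a-i)$. Then every global section of $\sF_0$ that maps to zero in $\sM$ lifts to a global section of $\sF_1$.
\end{lem}

\begin{proof}
Let $\sZ_i\subset\sF_i$ be the image of $\sF_{i+1}$, so that
\[
 0\to\sZ_{i+1}\to\sF_{i+1}\to\sZ_i\to0
\]
is exact. The section lies in $\sZ_0$, and the obstruction to lifting it lies in $H^1(\sZ_1)$. As $a\ge1$ we have $H^i(\sF_{i+1})=0$ for all $i\ge1$. This gives injections $H^1(\sZ_1)\hookrightarrow H^2(\sZ_2)\hookrightarrow\cdots$, and these groups vanish beyond the dimension of the space.
\end{proof}

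\begin{thm}\label{t-all}
For all $k$ the $k$-th generic syzygy ideal of $G$ is reduced and saturated, and
\[
 \Gensyz_k(G)=Y_k\cup\PP\bigl(\ext kG\dual\bigr),
\]
where $Y_k$ is the closure of $\{(x:y)\mid x\ne0,\ x\wedge y=0\}$.
\end{thm}

\begin{proof}
The equality holds for the underlying sets, since $\PP(\ext kG\dual)$ is the locus $x=0$. All claims therefore follow if $I$ contains every $P\in S$ that vanishes whenever $x\wedge y=0$. We can scale $x$ and $y$ separately, so we may assume that $P$ is homogeneous of degree $a$ in $x$ and of degree $b$ in $y$. Since $P(0,y)=P(x,0)=0$, we may also assume $a,b\ge1$.

Let $T(x;y_1,\dots,y_b)$ be the polarization of $P$ in $y$, that is, the coefficient of $t_1\cdots t_b$ in $\frac1{b!}P(x,t_1y_1+\dots+t_by_b)$. It is linear in each $y_j$, and $T(x;y,\dots,y)=P(x,y)$. It vanishes whenever all $y_j$ lie in
\[
 L_x=\{y\in\ext kG\mid x\wedge y=0\},
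\]
because $L_x$ is a linear space.

For $x\ne0$ the complex $(\ext\bullet G,\,x\wedge-)$ is exact, as one sees by extending $x$ to a basis. So the $L_x$ are the fibers of a subbundle $\sL\subset\ext kG\otimes\sO$ on the space $\PP(G\dual)$ of lines in $G$, and $\sL\dual$ is resolved by the truncated Koszul complex
\[
 \sK\colon\quad
 \ext kG\dual\otimes\sO\from\ext{k+1}G\dual\otimes\sO(-1)\from\ext{k+2}G\dual\otimes\sO(-2)\from\cdots.
\]
A resolution of a vector bundle by vector bundles splits locally. Hence the complex $\sF=\sK^{\otimes b}\otimes\sO(a)$ resolves $\sM=(\sL\dual)^{\otimes b}\otimes\sO(a)$. Its $i$-th term is a direct sum of copies of $\sO(a-i)$.

Now $T$ is a global section of $\sF_0=(\ext kG\dual)^{\otimes b}\otimes\sO(a)$. Its image in $\sM$ is its restriction to $y_1,\dots,y_b\in L_x$, which is zero. By Lemma \ref{l-lift} it lifts to a section $(T_1,\dots,T_b)$ of
\[
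 \sF_1=\bigoplus_{j=1}^b\,(\ext kG\dual)^{\otimes(j-1)}\otimes\ext{k+1}G\dual\otimes(\ext kG\dual)^{\otimes(b-j)}\otimes\sO(a-1).
\]
This means that
\[
 T(x;y_1,\dots,y_b)=\sum_{j=1}^bT_j(x;y_1,\dots,x\wedge y_j,\dots,y_b),
\]
where $T_j$ is a polynomial of degree $a-1$ in its first argument and is linear in each of the others. Setting $y_1=\dots=y_b=y$ shows that $P\in I$.
\end{proof}

The connection with syzygies is \cite[Theorem 3.4]{vB}. We repeat its proof in the present notation.

\begin{prop}[von Bothmer]\label{p-cone}
Let $f$ be a $p$-th linear syzygy of rank $g=p+k+1$, with $G$ and $\xi$ as in Section \ref{s-syz}. Then there is an $\eta\in\ext kG\otimes V$ such that the coordinates of $\xi\wedge\eta$ generate $I_f$. In particular $\Syz(f)$ is a cone over a linear section of $\Gensyz_k(G)$.
\end{prop}

\begin{proof}
Fix an isomorphism $\ext gG\cong\CC$. Then $\alpha\colon\ext{p+1}G\to V$ has the form $u\mapsto u\wedge\eta$ for some $\eta\in\ext kG\otimes V$. The left square of the diagram in Section \ref{s-syz} gives $\beta(w)=w\wedge\xi\wedge\eta$ for $w\in\ext pG$, which is the first claim. Thus $I_f$ is generated by the image of $I$ under the linear substitution $\varphi=(\xi,\eta)\colon G\dual\oplus\ext kG\dual\to V$, and $\Syz(f)$ is a cone over $\PP(\Img\varphi)\cap\Gensyz_k(G)$.
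\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reducible and Scrollar Syzygies}\label{s-low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{vB} the $p$-th syzygies of rank $p+1$ and $p+2$ are called {\sl reducible} and {\sl scrollar}. Their generic schemes, described in \cite[Proposition 4.1 and Theorem 5.1]{vB}, can be read off from Theorem \ref{t-all}.

\begin{cor}
The scheme $\Gensyz_0(G)$ consists of a hyperplane and a point, and $\Gensyz_1(G)$ is the Segre variety $\PP(G\dual)\times\PP^1$. Both have reduced and saturated ideals.
\end{cor}

\begin{proof}
Let $x\ne0$. For $k=0$ we have $L_x=0$, so $Y_0$ is the hyperplane $y=0$, while the locus $x=0$ is a point. For $k=1$ we have $L_x=\CC x$, so $Y_1$ is the Segre variety of all points $(sx:tx)$. It contains the locus $x=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Grassmannian Syzygies}\label{s-grass}
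%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm}[von Bothmer]\label{t-grass}
For every finite dimensional vector space $G$ the second generic syzygy ideal is reduced and saturated, and
\[
 \Gensyz_2(G)=\GG(\CC\oplus G\dual,2)\cup\PP\bigl(\ext2G\dual\bigr)
 \subset\PP\bigl(G\dual\oplus\ext2G\dual\bigr).
\]
Here $\GG(\CC\oplus G\dual,2)$ is the Pl\"ucker embedded Grassmannian of rank two quotients.
\end{thm}

\begin{proof}
View $\GG=\GG(\CC\oplus G\dual,2)$ as the variety of planes in $\CC e_0\oplus G$, and identify $(x,y)$ with $e_0\wedge x+y\in\ext2(\CC e_0\oplus G)$. For $x\ne0$ the equation $x\wedge y=0$ says that $y=z\wedge x$ for some $z\in G$, that is,
\[
 e_0\wedge x+y=(e_0+z)\wedge x.
\]
These are exactly the Pl\"ucker points of the planes not contained in $G$, and such planes are dense in $\GG$. So $Y_2=\GG$, and Theorem \ref{t-all} applies.
\end{proof}

Choose a basis of $G$, and let $A$ be the skew symmetric matrix with entries $A_{0i}=x_i$ and $A_{ij}=y_{ij}$ for $1\le i,j\le g$. The coordinates
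\[
 q_{ijl}=x_iy_{jl}-x_jy_{il}+x_ly_{ij}
\]
of $x\wedge y$ are the $4\times4$ pfaffians of $A$ that involve the index $0$. The classical theorem on which the earlier proofs rest is now a consequence.

\begin{cor}\label{c-pfaff}
The $4\times4$ pfaffians of $A$ generate the ideal of $\GG$.
\end{cor}

\begin{proof}
The pfaffians vanish on $\GG$, because $A$ has rank $2$ there. For the converse we use induction on $g$, the case $g=1$ being trivial. The ideal of $\GG=Y_2$ is bigraded. Let $P$ be an element of bidegree $(a,b)$. If $a\ge1$, then $P$ also vanishes for $x=0$, so $P\in I$. If $a=0$, then $P$ is a polynomial in $y$ that vanishes on all $z\wedge x$, hence on $\GG(G\dual,2)$. By induction it is a combination of the pfaffians of $(y_{ij})$.
\end{proof}

\begin{rem}\label{r-converse}
A reader who prefers to quote Corollary \ref{c-pfaff} can return from it to Theorem \ref{t-grass} without representation theory. Compute in $S/I\otimes\ext\bullet G$, and let $\iota$ be contraction with the $i$-th dual basis vector. Applying $\iota$ to $x\wedge y=0$ gives $x_i\,y=x\wedge\iota y$, and therefore
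\[
 x_i\,y\wedge y=x\wedge\iota y\wedge y=0.
\]
The coordinates of $y\wedge y$ are twice the pfaffians of $(y_{ij})$. So $x_i$ times any of these pfaffians lies in $I$. By Corollary \ref{c-pfaff} the same then holds for every element of bidegree $(a,b)$ with $a\ge1$ in the ideal of $\GG$, and these elements span the ideal of $\GG\cup\PP(\ext2G\dual)$.
\end{rem}

We turn to syzygies of rank $p+3$, which are called {\sl grassmannian}. The following is \cite[Theorem 6.7]{vB}; compare also \cite[Theorem 3.4]{AN}. As in those papers we pull back the universal bundle, and we add a modification along the base divisor to obtain the stated determinant.

\begin{thm}[von Bothmer]\label{t-bundle}
Suppose that a smooth, irreducible and non-degenerate curve $C\subset\PP^n$, cut out by quadrics, has a $p$-th linear syzygy of rank $p+3$. Then $C$ carries a vector bundle $\sE$ of rank $2$ with $\det\sE=\sO_C(1)$ and $h^0(\sE)\ge p+4$.
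\end{thm}

\begin{proof}
Take $\xi$ and $\eta$ from Proposition \ref{p-cone}, with $g=p+3$. The linear forms $\xi_1,\dots,\xi_g$ remain independent on $C$. Let $B$ be the base divisor on $C$ of all the forms $\xi_i$ and $\eta_{ij}$. These forms define a morphism $\psi$ from $C$ to $\PP(G\dual\oplus\ext2G\dual)$ with $\psi^*\sO(1)=\sO_C(1)(-B)$. At a general point of $C$ we have $\xi\ne0$ and $\xi\wedge\eta=0$, so $\psi(C)\subset Y_2=\GG$.

Let $\sE'$ be the pullback of the universal quotient bundle. Choose a line subbundle $N\subset\sE'$ and put $\sE=\sE'+N(B)\subset\sE'(B)$. This is an extension of $\sE'/N$ by $N(B)$, so $\det\sE=(\det\sE')(B)=\sO_C(1)$.

The basis of $\CC\oplus G\dual$ gives sections $s_0,\dots,s_g$ of $\sE'\subset\sE$ with $s_0\wedge s_i=\xi_i$ and $s_i\wedge s_j=\eta_{ij}$. In particular $s_0\ne0$. Wedging a relation $\sum c_is_i=0$ with $s_0$ gives $c_1=\dots=c_g=0$, and then $c_0=0$. Hence $h^0(\sE)\ge g+1=p+4$.
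\end{proof}

\begin{rem}\label{r-char}
The proof of Theorem \ref{t-all} uses characteristic zero only to divide by $b!$. Some restriction is necessary, also in \cite[Theorem 6.1]{NT}, which is stated over any ring. Take $k=2$ and $g=5$ in characteristic $2$, and consider the five monomials obtained from $x_1y_{23}y_{45}$ by shifting the indices cyclically. The product of a variable and a generator $q_{ijl}$ contains either none or two of them. So their coefficients add up to zero in every cubic of $I$. The cubic
\[
 x_1(y_{23}y_{45}-y_{24}y_{35}+y_{25}y_{34})
\]
contains exactly one of them. It is therefore not in $I$, although it vanishes whenever $x\wedge y=0$.
\end{rem}

The computation in Remark \ref{r-converse} divides only by $2$. This suggests

\begin{question}
For given $k\ge3$, in which positive characteristics is the $k$-th generic syzygy ideal reduced for all $G$?
\end{question}

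\end{document}
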